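\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tP}{\widetilde\Psi}

\title[Failure of relaxation for the Motsch--Tadmor model]{On the failure of relaxation and of uniform-in-time propagation of chaos for the Motsch--Tadmor model with noise}
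\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Motsch--Tadmor model with noise and confinement, and show that the asymmetry of its weights can destroy relaxation to equilibrium. For every noise level, and for a class of influence functions containing all Cucker--Smale kernels, there are uniformly convex potentials in which the Gibbs distribution is unstable and an open set of solutions oscillates forever. In dimension at least two, an open set of solutions has energy growing like $t^{2/3}$. The particle system started from equilibrium loses its chaoticity by a time of order $\log N$. The proofs rest on a reduced equation for the centre of mass, in which the asymmetry acts as a negative friction.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the \emph{Motsch--Tadmor model} for $N$ agents that are confined by a potential and driven by independent noises:
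\begin{equation}\label{eq:MT}
\begin{cases}
\dd X_i=V_i\,\dd t,\\[4pt]
\displaystyle \dd V_i=\sum_{j=1}^N\frac{\varphi(|X_i-X_j|)}{\sum_{\ell}\varphi(|X_i-X_\ell|)}\,(V_j-V_i)\,\dd t-\nabla U_\omega(X_i)\,\dd t+\sqrt{2\sigma}\,\dd B_i .
\end{cases}
\end{equation}
Here $X_i,V_i\in\R^d$, $\varphi$ is the influence function, $U_\omega$ is a trap of frequency $\omega$, $\sigma>0$, and the $B_i$ are independent Brownian motions.

Motsch and Tadmor \cite{MT11} normalized the weights of the Cucker--Smale model \cite{CS} so that an agent responds to its neighbours regardless of the size of the population. The price is that the weights are not symmetric. Momentum is not conserved, and the usual energy and entropy inequalities are lost. A basic question is whether this is only an obstacle to the proofs, or whether it changes the long-time behaviour.

Without noise and confinement, the main results of the symmetric theory have been recovered by other means. Flocking follows from the contraction of the velocity diameter \cite{MT11,MT14}; see \cite{HW} for non-compact data. For uniformly positive $\varphi$, Kldiashvili, Rossi and Trussardi \cite{KRT} recently proved uniform-in-time propagation of chaos in the frame of the consensus velocity. They use the reversibility of the weights with respect to a distribution on the agents, whose total variation in time is finite because the velocities align. For uniform-in-time limits of Cucker--Smale type models, see \cite{HWY} and its references.

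With noise, the velocities never align and the agents keep mixing, so these arguments do not apply. Karper, Mellet and Trivisa \cite{KMT} constructed weak solutions of kinetic flocking equations with noise and confinement, including the Motsch--Tadmor one. For the Cucker--Smale equation with diffusion, relaxation to a Maxwellian was proved near equilibrium in \cite{DFT}. Shvydkoy \cite{Sh22,Sh24} proved it on the torus for large data, for a class of symmetric models with a matching noise. For the Motsch--Tadmor weights he obtained relaxation near equilibrium, and he named confining forces as a direction left open \cite{Sh24}. To our knowledge, no solution of the noisy Motsch--Tadmor equation was known to behave in a way forbidden to the symmetric models.

Our results show that the asymmetry does change the long-time behaviour. In a trap slightly harder than a harmonic one, the Gibbs distribution is unstable (Theorem \ref{thm1}). The energy of the flock can grow without bound (Theorem \ref{thm2}), so no coercive entropy exists. Propagation of chaos is not uniform in time, even when the system starts from equilibrium (Theorem \ref{thm3}). These phenomena occur at every noise level, in uniformly convex potentials, and for influence functions as close to a constant as we like. This contrasts with the Vlasov--Fokker--Planck equation with friction, where convexity and weak interaction give both relaxation and uniform propagation of chaos \cite{BGM}.

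The mechanism is as follows. In a harmonic trap the flock can oscillate rigidly without damping, as in Kohn's theorem \cite{Kohn}. In a slightly harder trap its outskirts oscillate with a smaller velocity than its core. The outskirts then align with the core more strongly than the core aligns with them, which produces a net force in the direction of motion. This gain is of first order in the anharmonicity, while the dissipation is of second order.

Noise-induced oscillations are known in other mean-field models since Scheutzow \cite{Sch}. Lu\c{c}on and Poquet \cite{LP} obtained them by reducing the dynamics to that of the mean, an idea we also use. Their link with non-reciprocal interactions is studied in physics \cite{FHLV}. Han-Kwan and Nguyen \cite{HKN} studied the breakdown of the mean-field approximation at logarithmic times near unstable Vlasov equilibria.

Our results need a trap close to a harmonic one, and they do not cover compactly supported $\varphi$. Relaxation for large data on the torus, without any force, remains open.

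Section \ref{sec2} contains the assumptions and the statements. The three theorems are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Appendix \ref{app} bounds the sampling error.

\section{Setting and main results}\label{sec2}

Let $\phi(z):=\varphi(|z|)>0$. We assume that $\log\phi\in C^4(\R^d)$ has bounded derivatives of orders $1$ to $4$, and that for some $L\ge1$ and $\beta\ge0$
\begin{equation}\label{ass:phi}
\phi(z+w)\le L(1+|w|)^\beta\phi(z),\qquad \alpha:=-\frac{\varphi''(0)}{2\varphi(0)}>0 .
\end{equation}
This covers $\varphi(r)=(1+r^2)^{-\beta/2}$ for every $\beta>0$. It also covers smooth, uniformly positive kernels with bounded derivatives and $\varphi''(0)<0$.

The trap is
\[
U_\omega(x)=\frac{\omega^2}{2}|x|^2+\eps\sigma\,\Psi\Big(\frac{\omega x}{\sqrt\sigma}\Big),
\]
where $\Psi\in C^3(\R^d)$ is even and has bounded derivatives of orders $1$ to $3$. Let $\tP$ be the convolution of $\Psi$ with the standard Gaussian. We assume that the trap is \emph{hardening}: for some $R,h>0$,
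\begin{equation}\label{ass:psi}
x\cdot\nabla\Delta\tP(x)\ge h|x|^2\qquad\text{for }|x|\le R .
\end{equation}
Examples are $\sum_j\cos x_j$ with $R<\pi$, and $|x|^4$ smoothly truncated at a large radius. The function $-\sqrt{1+|x|^2}$ satisfies \eqref{ass:psi} for every $R$, because its Laplacian is strictly increasing in $|x|$.

We measure time, positions and velocities in the units $1/\omega$, $\sqrt\sigma/\omega$ and $\sqrt\sigma$, and set $\nu:=1/\omega$, $\delta:=\sigma/\omega^2$. Then \eqref{eq:MT} becomes
\begin{equation}\label{eq:part}
\dd X_i=V_i\,\dd t,\qquad \dd V_i=\nu\big(u[\mu^N_t](X_i)-V_i\big)\dd t-\nabla U(X_i)\,\dd t+\sqrt{2\nu}\,\dd B_i ,
\end{equation}
where $\mu^N_t$ is the empirical measure, $U(x):=|x|^2/2+\eps\Psi(x)$, and
\[
u[f](x):=\frac{\int \ee^{\chi(x,y)}\,w\,\dd f(y,w)}{\int \ee^{\chi(x,y)}\,\dd f(y,w)},\qquad
\chi(x,y):=\log\frac{\phi(\sqrt\delta(x-y))}{\phi(\sqrt\delta x)} .
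\]
The corresponding kinetic equation is
\begin{equation}\label{eq:kin}
\partial_tf+v\cdot\nabla_xf-\nabla U\cdot\nabla_vf=\nu\,\nabla_v\cdot\big(\nabla_vf+(v-u[f])f\big).
\end{equation}
Our standing assumption on the parameters is
\begin{equation}\label{ass:par}
0<\nu\le1,\qquad 0<\delta\le\theta\nu,\qquad 0<\eps\le\theta\nu^2\delta ,
\end{equation}
where $\theta>0$ is a small constant. In the original variables it reads $\omega\ge1$, $\sigma\le\theta\omega$ and $0<\eps\le\theta\sigma\omega^{-4}$. Thus every $\sigma>0$ is allowed. For small $\theta$ the potential $U$ is uniformly convex.

Fix $n\ge\beta+6$, and let $\cW_n$ be the Wasserstein distance of order $n$. By \eqref{ass:phi}, $\nabla\chi$ is bounded and
\begin{equation}\label{in:echi}
L^{-1}(1+|y|)^{-\beta}\le \ee^{\chi(x,y)}\le L(1+|y|)^\beta .
\end{equation}
So, on laws with bounded $n$-th moment, $u[f](x)$ is bounded and Lipschitz in $x$ and in $f$ for $\cW_n$. The usual fixed-point argument \cite{Sz} gives a unique McKean--Vlasov process for \eqref{eq:kin}, which can be continued while its $n$-th moment stays bounded. By a solution of \eqref{eq:kin} we mean the law $f_t$ of this process. We write $m(t)=(q(t),p(t))$ for the mean of $f_t$, and $g_t$ for $f_t$ translated to have mean zero.

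The constants $c,C$ and $\theta$ depend only on $d,n,\varphi,\Psi,R,h$, and $\theta$ is chosen last. Constants $C_*$ may also depend on $\theta,\nu,\delta,\eps$, but not on $N$ or $t$.

The Gibbs distribution $G\propto\ee^{-U(x)-|v|^2/2}$ is a stationary solution of \eqref{eq:kin}, since $u[G]=0$. For smooth $f$ with spatial density $\rho$ and local mean velocity $\mathsf u$, the relative entropy $\mathcal F(f):=\int f\log(f/G)$ satisfies
\[
\frac{\dd}{\dd t}\mathcal F=-\nu\int\frac{|\nabla_vf+(v-\mathsf u)f|^2}{f}+\nu\int\mathsf u\cdot(u[f]-\mathsf u)\,\dd\rho .
\]
The last term is nonpositive when the averaging is symmetric in $L^2(\rho)$, for instance when $\varphi$ is constant. In that case $G$ is stable and the energy stays bounded. Both conclusions fail under our assumptions.

\begin{theorem}[Instability of the Gibbs distribution]\label{thm1}
Assume \eqref{ass:phi}, \eqref{ass:psi} and \eqref{ass:par}, with $\theta$ small enough. There is $\lambda\ge c\,\eps\nu\delta$ with the following property. If
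\[
\cW_n(g_0,G)<\eps\min\{1,|m(0)|\},
\]
then the solution of \eqref{eq:kin} is global and
\[
|m(t)|\ge\tfrac13\min\big\{R,\ \ee^{\lambda t/2}|m(0)|\big\}\qquad\text{for all }t\ge0 .
\]
Moreover, $f_t$ has no weak limit as $t\to\infty$.
\end{theorem}

These data form an open set for $\cW_n$. It contains every nontrivial translate of $G$, however small the translation. In the next statement, $\gamma$ is the standard Gaussian on $\R^{2d}$.

\begin{theorem}[Unbounded growth of the energy]\label{thm2}
Let $d\ge2$ and $\Psi(x)=-\sqrt{1+|x|^2}$. Assume \eqref{ass:phi} and \eqref{ass:par}, with $\theta$ small enough. There is $A_0$, independent of $\nu,\delta,\eps$, such that if
\[
|m(0)|>A_0,\qquad |q(0)\wedge p(0)|>\tfrac25|m(0)|^2,\qquad \cW_{2n}(g_0,\gamma)<\eps|m(0)|^{-2},
\]
then the solution of \eqref{eq:kin} is global and, for all $t\ge0$,
\[
c\big(|m(0)|^3+\eps\nu\delta\,t\big)\le|m(t)|^3\le C\big(|m(0)|^3+\eps\nu\delta\,t\big).
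\]
The energy $\int(|v|^2/2+U)\,\dd f_t$ is comparable to $|m(t)|^2$, so it grows like $t^{2/3}$.
\end{theorem}

We now turn to the particle system. Let $F^N_{2,t}$ be the two-particle marginal of the solution of \eqref{eq:part} with initial law $G^{\otimes N}$. The kinetic solution is then $f_t\equiv G$, so uniform-in-time propagation of chaos would keep $F^N_{2,t}$ close to $G^{\otimes2}$.

\begin{theorem}[Failure of uniform-in-time propagation of chaos]\label{thm3}
Under the assumptions \eqref{ass:phi}, \eqref{ass:psi} and \eqref{ass:par}, with $\theta$ and $\lambda$ as in Theorem \ref{thm1}, let $t_N:=(2/\lambda)\log N$. Then
\[
\liminf_{N\to\infty}\ \cW_1\big(F^N_{2,t_N},\,G^{\otimes2}\big)>0 .
\]
\end{theorem}

Theorem \ref{thm2} also shows that the search for an entropy cannot succeed in general.

\begin{corollary}[No entropy]
In the setting of Theorem \ref{thm2}, no functional has the following three properties: it is finite on the translates of $\gamma$, it is nonincreasing along the solutions of \eqref{eq:kin}, and the mean is bounded on each of its sublevel sets.
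\end{corollary}

\begin{proof}
Some translates of $\gamma$ satisfy the hypotheses of Theorem \ref{thm2}. The corresponding solutions would stay in a sublevel set, while $|m(t)|\to\infty$.
\end{proof}

\section{Instability of the Gibbs distribution: proof of Theorem \ref{thm1}}\label{sec3}

We treat the kinetic equation and the particle system together, since Section \ref{sec5} needs the same estimates. In the \emph{kinetic case}, $(X,V)$ is the McKean--Vlasov process and $\av{\cdot}$ is the expectation. In the \emph{particle case}, $(X,V)$ is the family $(X_i,V_i)_i$ and $\av{\cdot}$ is the average over $i$. We write
\[
w^\circ:=w-\av{w},\qquad \|w\|_n:=\av{|w|^n}^{1/n},\qquad [y]:=1+|y| .
\]
Let $(q,p):=\av{(X,V)}$, $\zeta:=p+\ii q\in\mathbb C^d$ and $\Gamma=(Y,Z):=(X,V)^\circ$. Let $g$ be the law of $\Gamma$ under $\av{\cdot}$. By Galilean invariance of the alignment term,
\begin{gather}
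\dd\zeta=\big(\ii\zeta-\eps\av{\nabla\Psi(q+Y)}+\nu\av{u[g](Y)}\big)\dd t+\sqrt{2\nu}\,\av{\dd B},\label{eq:zeta}\\
\dd Y=Z\,\dd t,\qquad \dd Z=(-Y-\nu Z+F)\,\dd t+\sqrt{2\nu}\,\dd B^\circ,\label{eq:int}
\end{gather}
where $F:=\big(\nu\,u[g](Y)-\eps\nabla\Psi(q+Y)\big)^\circ$. In the kinetic case $\av{\dd B}=0$.

We call $\Gamma$, or its law, \emph{admissible} if $\av{\Gamma}=0$ and $\|\Gamma\|_n\le C_0$. Here $C_0$ is a fixed large constant depending on $d,n,\Psi$. The first lemma identifies the net force caused by the asymmetry: to leading order it is $-\alpha\delta\av{|Y|^2Z}$.

\begin{lemma}\label{lem:u}
Let $\Gamma,\bar\Gamma$ be admissible, with laws $g,\bar g$. Set $\mathcal T(g):=\av{u[g](Y)}+\alpha\delta\av{|Y|^2Z}$. Then
\[
\|u[g](Y)-u[\bar g](\bar Y)\|_n\le C\delta\|\Gamma-\bar\Gamma\|_n,\qquad
|\mathcal T(g)-\mathcal T(\bar g)|\le C\delta^2\|\Gamma-\bar\Gamma\|_n .
\]
In particular, $\|u[g](Y)\|_n\le C\delta$.
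\end{lemma}

\begin{proof}
Interpolate linearly between $\bar\Gamma$ and $\Gamma$, and between two points of $\R^d$. Denote the interpolants by $\Gamma$ and $y$, and the derivative in the interpolation parameter by a dot. Put $\chi=\chi(y,Y)$ and $\chi_0:=\alpha\delta(2y\cdot Y-|Y|^2)$.

Since $\log\phi$ is even, $|\nabla\log\phi(z)|\le C|z|$ and $|\nabla\log\phi(z)+2\alpha z|\le C|z|^3$. Together with $\chi(y,0)=0$ and the bound on $\nabla^2\log\phi$, this gives
\begin{align*}
|\chi|&\le C\delta[y][Y]^2, & |\dot\chi|&\le C\delta[Y]\big(|\dot y|+[y]|\dot Y|\big),\\
|\chi-\chi_0|&\le C\delta^2[y]^3[Y]^4, & |\dot\chi-\dot\chi_0|&\le C\delta^2[y]^3[Y]^3\big(|\dot y|+|\dot Y|\big).
\end{align*}
By \eqref{in:echi} and Jensen's inequality, $\av{\ee^\chi}\ge c$. So the weight $k:=\ee^\chi/\av{\ee^\chi}$ satisfies
\[
k\le C[Y]^\beta,\qquad |k-1|\le C\delta[y][Y]^{\beta+2},\qquad |k-1-\chi_0^\circ|\le C\delta^2[y]^3[Y]^{\beta+4}.
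\]
Let $u:=u[g](y)=\av{kZ}$ and $u_0:=\av{\chi_0Z}$. As $\av{Z}=\av{\dot Z}=0$, we have $|u|\le C\min\{1,\delta[y]\}$ and
\begin{align*}
\dot u&=\av{(k-1)\dot Z}+\av{k\dot\chi\,(Z-u)},\\
\dot u-\dot u_0&=\av{(k-1-\chi_0^\circ)\dot Z}+\av{((k-1)\dot\chi+\dot\chi-\dot\chi_0)Z}-\av{k\dot\chi}\,u .
\end{align*}
H\"older's inequality and $n\ge\beta+6$ yield
\[
|\dot u|\le C\delta\big(|\dot y|+[y]\|\dot\Gamma\|_n\big),\qquad
|\dot u-\dot u_0|\le C\delta^2[y]^3\big(|\dot y|+\|\dot\Gamma\|_n\big).
\]
Now let $y$ be an independent copy of the interpolant $Y$. Its mean is zero, so the average of $u_0$ is $-\alpha\delta\av{|Y|^2Z}$. Both estimates follow by integrating in the parameter. The last claim is the case $\bar\Gamma=0$.
\end{proof}

Next we build a corrector that removes $\av{|Y|^2Z}$ from \eqref{eq:zeta}. Let $(y_\tau,z_\tau)$ solve $\dot y=z$, $\dot z=-y-\nu z$ with initial value $(y,z)$. The norm
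\[
|(y,z)|_*^2:=|y|^2+\nu\,y\cdot z+|z|^2
\]
is equivalent to the Euclidean norm uniformly in $\nu\le1$. A direct computation gives $|(y_\tau,z_\tau)|_*=\ee^{-\nu\tau/2}|(y,z)|_*$. Define
\[
\Xi(y,z):=\int_0^\infty\ee^{-\ii\tau}|y_\tau|^2z_\tau\,\dd\tau\in\mathbb C^d .
\]
This is a homogeneous cubic polynomial with coefficients bounded by $C/\nu$. Integrating by parts in $\tau$, we find
\begin{equation}\label{eq:Xi}
\big(z\cdot\nabla_y-(y+\nu z)\cdot\nabla_z\big)\Xi=\ii\,\Xi-|y|^2z .
\end{equation}

\begin{lemma}\label{lem:kappa}
If $\Gamma$ has law $\gamma$, then $\av{\nabla\Psi(q+Y)^\circ\cdot\nabla_z\Xi(\Gamma)}=\kappa\,\nabla\Delta\tP(q)$, where
\[
\kappa=\frac{6\nu^2+2+5\ii\nu}{\nu(6\nu^2+24-7\ii\nu)},\qquad
\operatorname{Im}\kappa=\frac{72\nu^2+134}{(6\nu^2+24)^2+49\nu^2}\in\Big[\frac15,\frac14\Big].
\]
\end{lemma}

\begin{proof}
We have $y_\tau=ay+sz$ and $z_\tau=\dot ay+\dot sz$, where $\dot a=-s$, $\dot s=a-\nu s$, $a(0)=1$ and $s(0)=0$. For $w:=\nabla\Psi(q+Y)^\circ$,
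\[
w\cdot\nabla_z\big(|y_\tau|^2z_\tau\big)=2s(w\cdot y_\tau)z_\tau+\dot s\,|y_\tau|^2w .
\]
The terms containing $Z$ have mean zero, because $Z$ is centred and independent of $Y$, and $\av{w}=0$. Gaussian integration by parts gives $\av{w_jY_kY_l}=\partial_{jkl}\tP(q)$. So the mean of the last display is
\[
(2sa\dot a+\dot sa^2)\,\nabla\Delta\tP(q)=\frac{\dd}{\dd\tau}(a^2s)\,\nabla\Delta\tP(q).
\]
Hence $\kappa=\ii\hat b_1$, where $b_j:=a^{3-j}s^j$ and $\hat b_j:=\int_0^\infty\ee^{-\ii\tau}b_j\,\dd\tau$. These functions solve
\[
\dot b_0=-3b_1,\qquad \dot b_1=b_0-\nu b_1-2b_2,\qquad \dot b_2=2b_1-2\nu b_2-b_3,\qquad \dot b_3=3b_2-3\nu b_3,
\]
with initial value $(1,0,0,0)$. Transforming and eliminating $\hat b_0,\hat b_2,\hat b_3$, we obtain
\[
\frac1\kappa=\ii+\nu+\frac3\ii+\frac{4}{\ii+2\nu+3/(\ii+3\nu)},
\]
which is the stated formula.
\end{proof}

The positivity of $\operatorname{Im}\kappa$ is the source of the instability. We now introduce
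\begin{align*}
\cP(q,g)&:=-\av{\nabla\Psi(q+Y)}+\alpha\nu\delta\,\av{\nabla\Psi(q+Y)^\circ\cdot\nabla_z\Xi(\Gamma)},\\
\cR(g)&:=\nu\,\mathcal T(g)-\alpha\nu^2\delta\,\av{u[g](Y)^\circ\cdot\nabla_z\Xi(\Gamma)} .
\end{align*}
We denote by $\check g$ the law of $-\Gamma$.

\begin{lemma}\label{lem:PR}
On admissible laws, and for the distance $\cW_n$, the following hold.
\begin{enumerate}
\item $\cR$ is Lipschitz with constant $C\nu\delta^2$, and $\cR(\check g)=-\cR(g)$.
\item $\cP$ is bounded by $C$ and Lipschitz in $(q,g)$ with constant $C$. Moreover, $|\cP(q,G)-\cP(q,\gamma)|\le C\eps|q|$.
\item $\cP(q,\gamma)=-\nabla\cV(q)+\ii\eta\,\nabla\Delta\tP(q)$, where $\eta:=\alpha\nu\delta\operatorname{Im}\kappa$. The function $\cV$ is real and even, $\cV(0)=0$, and $|\nabla\cV|+|\nabla^2\cV|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The polynomial $\nu\nabla_z\Xi$ is even and quadratic, with bounded coefficients. Together with Lemma \ref{lem:u} and the identity $u[\check g](-y)=-u[g](y)$, this gives (1). It also shows that $\cP$ is bounded, and that $\cP$ and $\nabla_q\cP$ are Lipschitz.

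Both $\cP(0,G)$ and $\cP(0,\gamma)$ vanish by parity. A synchronous coupling of the overdamped Langevin dynamics for $U$ and for $|x|^2/2$ gives $\cW_n(G,\gamma)\le\eps\|\nabla\Psi\|_\infty$. This proves (2).

Item (3) is Lemma \ref{lem:kappa}, with $\cV=\tP-\alpha\nu\delta(\operatorname{Re}\kappa)\Delta\tP$ up to an additive constant.
\end{proof}

\subsection{Step 1: Coupling with the equilibrium}
Let $(\bar X,\bar V)$ be the stationary Langevin process with law $G$,
\[
\dd\bar X=\bar V\dd t,\qquad \dd\bar V=-\big(\nabla U(\bar X)+\nu\bar V\big)\dd t+\sqrt{2\nu}\,\dd B,
\]
driven by the same noise as $(X,V)$. In the particle case we take $N$ independent copies. Let $\bar\Gamma:=(\bar X,\bar V)^\circ$, let $\bar g$ be its law under $\av{\cdot}$, and set
\[
D:=\big\|\,|\Gamma-\bar\Gamma|_*\big\|_n .
\]
Fix $C_1$, independent of $\nu$ and $\eps$, with $C_1^n>2\,\E\sup_{t\le1}|(\bar X,\bar V)|^n$ for one copy of the process. Let $T_*$ be the first time at which $D\ge1$ or $\|(\bar X,\bar V)\|_n\ge C_1$. Before $T_*$, both $\Gamma$ and $\bar\Gamma$ are admissible, and
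\begin{equation}\label{in:samp}
\begin{aligned}
&|\av{(\bar X,\bar V)}|+\|u[\bar g](\bar Y)\|_n+|\cR(\bar g)|+\nu|\av{\Xi(\bar\Gamma)}|\\
&\qquad+\sup_{|q|\le R+1}|\cP(q,\bar g)-\cP(q,G)|\le C\cE_0(t).
\end{aligned}
\end{equation}
In the kinetic case $\bar g=G$, and this holds with $\cE_0=0$. In the particle case it holds with the \emph{sampling error} $\cE_0$ of Appendix \ref{app}. This error depends only on $(\bar X,\bar V)$ and satisfies $\E\,\cE_0(t)^2\le C/N$.

The process $\bar\Gamma$ solves \eqref{eq:int} with $\bar F:=-\eps\nabla\Psi(\bar X)^\circ$ in place of $F$. The noise cancels in $\Gamma-\bar\Gamma$, so $D$ is locally Lipschitz and
\begin{equation}\label{in:D0}
\dot D\le-\tfrac\nu2D+C\|F-\bar F\|_n .
\end{equation}
By Lemma \ref{lem:u} and \eqref{in:samp},
\[
\|F-\bar F\|_n\le C\eps\min\{1,|q|\}+C(\eps+\nu\delta)D+C\cE_0 .
\]
By \eqref{ass:par}, it follows that for $t<T_*$
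\begin{equation}\label{in:D}
\dot D\le-\tfrac\nu4D+C\eps\min\{1,|q|\}+C\cE_0 .
\end{equation}

\subsection{Step 2: The reduced equation}
Apply It\^o's formula to $\xi:=\av{\Xi(\Gamma)}$. The second-order term vanishes, because $\Delta_z\Xi$ is linear and $\av{\Gamma}=0$. By \eqref{eq:Xi}, the drift of $\xi$ is
\[
\ii\xi-\av{|Y|^2Z}+\av{F\cdot\nabla_z\Xi(\Gamma)} .
\]
Combining this with \eqref{eq:zeta}, we get
\[
\dd(\zeta-\alpha\nu\delta\,\xi)=\big(\ii(\zeta-\alpha\nu\delta\,\xi)+\eps\cP(q,g)+\cR(g)\big)\dd t+\dd M .
\]
In the kinetic case $M=0$. In the particle case $M$ is a martingale whose quadratic variation grows at rate at most $C/N$ before $T_*$. To remove it, set
\[
\widetilde M(t):=\int_0^{t\wedge T_*}\ee^{(\ii-1)(t-s)}\dd M_s,\qquad \cE:=\cE_0+|\widetilde M|,
\]
and define the corrected centre of mass and its amplitude by
\[
\hat p+\ii\hat q=\hat\zeta:=\zeta-\alpha\nu\delta\,\xi-\widetilde M,\qquad A:=|\hat\zeta| .
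\]
By \eqref{in:samp} and admissibility,
\begin{equation}\label{in:hat}
|\hat\zeta-\zeta|\le C\delta\min\{1,D+\cE_0\}+|\widetilde M| .
\end{equation}
By Lemma \ref{lem:PR}(3), for $t<T_*$,
\begin{equation}\label{eq:red}
\dot{\hat q}=\hat p+\eps\eta\,\nabla\Delta\tP(\hat q)+\operatorname{Im}r,\qquad
\dot{\hat p}=-\hat q-\eps\nabla\cV(\hat q)+\operatorname{Re}r,
\end{equation}
where
\[
r:=\eps\big(\cP(q,g)-\cP(\hat q,\gamma)\big)+\cR(g)+\widetilde M .
\]
Up to the remainder $r$, this is a Li\'enard system, and \eqref{ass:psi} makes its friction negative.

\subsection{Step 3: A Chetaev function}
We follow Chetaev's method for proving instability \cite{Ch}. In this step we assume that $t<T_*$, $A\le R$ and $|\widetilde M|\le1/2$. Then $|q|\le R+1$ by \eqref{in:hat}. Lemma \ref{lem:PR}, together with \eqref{in:samp}, \eqref{in:hat} and \eqref{ass:par}, gives
\begin{equation}\label{in:r}
|r|\le C(\nu\delta^2+\eps)D+C\eps^2A+C\cE\le C\theta\nu^2\delta\,(D+\eps A)+C\cE .
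\end{equation}
Define
\[
\cH:=\tfrac12A^2+\eps\cV(\hat q)+\tfrac12\eps\eta h\,\hat q\cdot\hat p .
\]
Since $|\cV(\hat q)|\le C|\hat q|^2$, we have $A^2/4\le\cH\le A^2$ for all values of $\hat\zeta$. By \eqref{eq:red} and \eqref{ass:psi},
\begin{align*}
\dot\cH&\ge\eps\eta\,\hat q\cdot\nabla\Delta\tP(\hat q)+\tfrac12\eps\eta h\big(|\hat p|^2-|\hat q|^2\big)-C\eps^2A^2-CA|r|\\
&\ge\tfrac12\eps\eta hA^2-C\eps^2A^2-CA|r| .
\end{align*}
Let $\lambda:=\eps\eta h/4$, which is comparable to $\eps\nu\delta$. We insert \eqref{in:r} and use the inequality $2\nu^2\delta AD\le\eps\nu\delta A^2+\nu^3\delta D^2/\eps$. This gives
\[
\dot\cH\ge(2-C\theta)\lambda A^2-C\theta\,\frac{\nu^3\delta}{\eps}D^2-C_*\cE^2 .
\]
On the other hand, \eqref{in:D} and \eqref{in:hat} imply
\[
\frac{\dd}{\dd t}D^2\le-\frac\nu5D^2+C\frac{\eps^2}{\nu}A^2+C_*\cE^2 .
\]
We therefore set
\[
\cJ:=\cH-\Lambda D^2,\qquad \Lambda:=\sqrt\theta\,\nu^2\delta/\eps\ge1 .
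\]
In $\dot\cJ$ the coefficient of $A^2$ is at least $(2-C\sqrt\theta)\lambda$. The coefficient of $D^2$ is at least $(\sqrt\theta/5-C\theta)\nu^3\delta/\eps$. For small $\theta$ we conclude that
\begin{equation}\label{in:J}
\dot\cJ\ge\lambda A^2-C_*\cE^2\ge\lambda\max\{\cJ,0\}-C_*\cE^2 .
\end{equation}
The hypothesis $A\le R$ holds whenever $\cJ\le R^2/8$ and $\Lambda D^2\le R^2/8$.

\subsection{Step 4: Conclusion}
Consider the kinetic case, where $\cE=0$, and couple $\Gamma(0)$ and $\bar\Gamma(0)$ optimally. Then $D(0)\le C\eps\min\{1,|m(0)|\}$, and \eqref{in:D} gives $D\le C\eps/\nu<1$. By \eqref{eq:zeta} and Lemma \ref{lem:u},
\begin{equation}\label{in:rot}
|\dot\zeta-\ii\zeta|\le C\eps .
\end{equation}
So the solution is global and $T_*=\infty$.

Moreover, $\Lambda D^2\le C\eps\delta\le R^2/8$ at all times. Hence \eqref{in:J} holds whenever $\cJ\le R^2/8$. By \eqref{in:hat} and the bound on $D(0)$, we have $\cJ(0)\ge|m(0)|^2/5$. Therefore
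\[
A^2\ge\cJ\ge\min\big\{R^2/8,\ \ee^{\lambda t}|m(0)|^2/5\big\} .
\]
Since $\cJ>0$ and $\Lambda\ge1$, we have $D\le A$. Then \eqref{in:hat} gives $|m|=|\zeta|\ge(1-C\delta)A$, which proves the lower bound.

Finally, suppose that $f_t$ converges weakly. The laws $g_t$ have bounded $n$-th moments, so $\zeta(t)$ converges, and its limit has modulus at least $R/3$. But \eqref{in:rot} bounds the modulus of the limit by $C\eps$, a contradiction.\qed

\section{Unbounded growth of the energy: proof of Theorem \ref{thm2}}\label{sec4}

We work in the kinetic case, so \eqref{eq:red} holds with $\widetilde M=0$. Here $|\nabla^k\Psi(x)|\le C[x]^{1-k}$ for $1\le k\le5$. Treating $|y|\le|q|/2$ and $|y|>|q|/2$ separately, we find for $|q|\ge1$
\begin{equation}\label{in:tidal}
\begin{gathered}
|\nabla\Psi(q+y)-\nabla\Psi(q)|+|\nabla^2\Psi(q+y)|\le C\,[y]/|q|,\\
|\nabla\Psi(q+y)+\nabla\Psi(q-y)-2\nabla\Psi(q)|\le C\,|y|^2/|q|^2 .
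\end{gathered}
\end{equation}
The gain will be of order $A^{-2}$ at amplitude $A$, so we need the remainder $r$ to this precision. We argue on the maximal time interval on which
\begin{equation}\label{in:boot}
A\ge A_0/2,\qquad S:=|\hat q\wedge\hat p|\ge A^2/8 .
\end{equation}
On this interval $A/8\le|\hat q|\le A$.

\subsection{Step 1: The shape of the flock}
Couple $\Gamma$ with the stationary solution of \eqref{eq:int} with $F=0$, whose law is $\gamma$. Let $D_1$ be their distance, defined like $D$ but in $L^{2n}$. Lemma \ref{lem:u} holds with $2n$ in place of $n$, and $u[\gamma]=0$. Hence \eqref{in:D0} and \eqref{in:tidal} give
\[
\dot D_1\le-\tfrac\nu4D_1+C\eps\min\{1,1/|q|\}.
\]
In particular $D_1\le C\eps/\nu$, the solution is global, and $\|\Gamma\|_{2n}\le C$. Since $\cR(\gamma)=0$ and $\av{\Xi}=0$ under $\gamma$, we also have
\[
|\hat\zeta-\zeta|\le C\delta D_1,\qquad |\dot{\hat\zeta}-\ii\hat\zeta|\le C\eps .
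\]
Thus $|\dot A|\le C\eps$, and $|q|\ge A/9$ under \eqref{in:boot}. It follows that $\frac{\dd}{\dd t}(AD_1)\le-\frac\nu5AD_1+C\eps$, and so
\[
D_1\le\frac{C\eps}{\nu A}.
\]

The flock is closer to its own mirror image than to $\gamma$. Let $\check\Gamma$ solve \eqref{eq:int}, with the same noise and with the force
\[
\check F:=\big(\nu\,u[\check g](\check Y)+\eps\nabla\Psi(q-\check Y)\big)^\circ ,
\]
from an initial datum of law $\check g_0$ optimally coupled with $\Gamma(0)$. By uniqueness, its law is $\check g_t$. Let $D_2:=\|\,|\Gamma-\check\Gamma|_*\|_n$, so that $D_2(0)\le C\eps|m(0)|^{-2}$.

Constants disappear when we centre, so we may subtract $2\nabla\Psi(q)$ in $F-\check F$. By Lemma \ref{lem:u} and the second line of \eqref{in:tidal},
\[
\|F-\check F\|_n\le C(\nu\delta+\eps)D_2+C\eps\|Y\|_{2n}^2/|q|^2 .
\]
Arguing as for $D_1$, we obtain $D_2\le C\eps/(\nu A^2)$.

\subsection{Step 2: The remainder}
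By Lemma \ref{lem:PR}(1), $2|\cR(g)|=|\cR(g)-\cR(\check g)|\le C\nu\delta^2D_2$. In the second term of $\cP$, replace $\nabla\Psi(q+Y)$ by $\nabla\Psi(q+Y)-\nabla\Psi(q)$, which does not change its value. The first line of \eqref{in:tidal} then shows that the Lipschitz constant of $\cP$ near $q$ is at most $C/|q|$. Therefore
\[
|r|\le C\eps\frac{D_1}{A}+C\nu\delta^2D_2\le\frac{C\eps}{A^2}\Big(\frac\eps\nu+\delta^2\Big)\le\frac{C\theta\,\eps\eta}{A^2}.
\]
We also have $\nabla\Delta\tP(x)=(d-1)x/|x|^3+O(|x|^{-3})$. Set $\mu:=(d-1)\eps\eta>0$ and $\theta':=\theta+1/A_0$. Then \eqref{eq:red} becomes
\[
\dot{\hat q}=\hat p+\mu\frac{\hat q}{|\hat q|^3}+O\Big(\frac{\theta'\mu}{A^2}\Big),\qquad
\dot{\hat p}=-\hat q-\eps\nabla\cV(\hat q)+O\Big(\frac{\theta'\mu}{A^2}\Big).
\]

\subsection{Step 3: Conclusion}
Let $H:=A^2/2+\eps\cV(\hat q)=A^2/2+O(\eps A)$. Since $\cV$ is radial,
\begin{equation}\label{eq:HS}
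\dot H=\frac{\mu}{|\hat q|}+O\Big(\frac{\theta'\mu}{A}\Big),\qquad
\dot S=\frac{\mu S}{|\hat q|^3}+O\Big(\frac{\theta'\mu}{A}\Big).
\end{equation}
For small $\theta'$, $H$ is increasing, so the first inequality in \eqref{in:boot} stays strict. For the second, note that
\[
\frac{\dd}{\dd t}\log\frac SH=\mu\,\frac{H-|\hat q|^2}{H|\hat q|^3}+O\Big(\frac{\theta'\mu}{A^3}\Big).
\]
Over any time interval of length at most $\pi$, the ratio $S/H$ thus changes by $O(\mu A^{-3})$.

Suppose that $S/H\in[1/2,3/4]$ at time $t$. For $0\le s\le\pi$ we have $\hat\zeta(t+s)=\ee^{\ii s}\hat\zeta(t)+O(\eps)$. Hence, for some phase $s_0$,
\[
|\hat q(t+s)|^2=H\big(1+k\cos(2s+s_0)\big)+O(\eps A),\qquad k:=\sqrt{1-S^2/H^2},
\]
where $H,S,A$ are evaluated at time $t$. The increment of $\log(S/H)$ over $[t,t+\pi]$ is therefore
\[
\frac{\mu}{H^{3/2}}\Big(\int_0^\pi\frac{-k\cos2s}{(1+k\cos2s)^{3/2}}\,\dd s+O(\theta')\Big).
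\]
The integral is positive, because $x\mapsto(1+kx)^{-3/2}$ is decreasing. It is bounded away from zero, because $k$ lies in a compact subset of $(0,1)$. So the increment is positive for small $\theta'$.

Initially $S/H\ge3/4$. By induction, $S/H\ge1/2$ at all multiples of $\pi$, and $S/H\ge1/3$ in between. Hence the second inequality in \eqref{in:boot} also stays strict, and \eqref{in:boot} holds for all $t\ge0$.

Now \eqref{eq:HS} gives $c\mu\le\frac{\dd}{\dd t}H^{3/2}\le C\mu$. Since $H$ is comparable to $|m|^2$ and $\mu$ to $\eps\nu\delta$, the bounds on $m(t)$ follow. The claim on the energy follows from $\|\Gamma\|_2\le C$.\qed

\section{Failure of uniform-in-time propagation of chaos: proof of Theorem \ref{thm3}}\label{sec5}

We use Steps 1--3 of Section \ref{sec3} in the particle case.

\subsection{Step 1: The initial coupling}
Let $(\bar X_i,\bar V_i)_i$ have law $G^{\otimes N}$ at time zero. Let $\mathsf w$ be a centred Gaussian vector with covariance $I/N$, independent of these data and of the noises. Set
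\[
X_i(0):=\bar X_i(0),\qquad V_i(0):=\bar V_i(0)-\av{\bar V(0)}+\mathsf w .
\]
The mean of a Gaussian sample is independent of the residuals, so these data have law $G^{\otimes N}$. We have $D(0)=0$ and $p(0)=\mathsf w$, and $\cE_0$ is independent of $\mathsf w$.

Put $\varsigma:=R/(4\sqrt{2d})$. For $K>0$, consider the event $\Omega_N$ on which the following hold:
\begin{enumerate}
\item[(a)] $\cE(0)^2+\int_0^\infty\ee^{-\lambda t}\cE^2\,\dd t\le K/N$;
\item[(b)] $\int_0^{t_N}\cE^2\,\dd t+\sup_{t\le t_N}|\widetilde M|^2\le N^{-1/2}$;
\item[(c)] $\sup_{t\le t_N}\|(\bar X,\bar V)\|_n<C_1$;
\item[(d)] for each coordinate $w$ of $(\bar X,\bar V)(t_N)$, the averages $\av{w}$ and $\av{\tanh(w\pm\varsigma)}$ are within $N^{-1/4}$ of their values under $G$.
\end{enumerate}
By It\^o's isometry and Appendix \ref{app}, $\E[\cE(t)^2\,|\,\mathsf w]\le C/N$. Integration by parts and Doob's inequality give $\E[\sup_{t\le t_N}|\widetilde M|^2\,|\,\mathsf w]\le Ct_N/N$. So, given $\mathsf w$, (a) fails with probability at most $C_*/K$, and (b) with probability $o(1)$.

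For (c), on each unit time interval $\|(\bar X,\bar V)\|_n^n$ is bounded by the average of the independent variables $\sup_t|(\bar X_i,\bar V_i)|^n$. By Chebyshev's inequality, (c) fails with probability at most $Ct_N/N$. Likewise, (d) fails with probability $o(1)$.

We fix $K$ so that $\mathbb P(\Omega_N\,|\,\mathsf w)\ge1/2$ for large $N$, uniformly in $\mathsf w$.

\subsection{Step 2: Growth of the fluctuation}
Let $C_*$ be the constant in \eqref{in:J}. By \eqref{in:samp} and \eqref{in:hat}, $A(0)\ge|\mathsf w|-C\cE(0)$. So there is $K'$, independent of $N$, such that on the event
\[
\Omega_N':=\Omega_N\cap\{|\mathsf w|\ge K'N^{-1/2}\}
\]
we have $\cJ(0)\ge A(0)^2/4\ge2C_*K/N$. Since $\sqrt N\mathsf w$ is a standard Gaussian, $\mathbb P(\Omega_N')\ge c_*$ for some $c_*>0$ independent of $N$.

We work on $\Omega'_N$, with $N$ large. By \eqref{in:D} and (b), $D\le C\eps/\nu+o(1)$ up to time $t_N$. Together with (c), this gives $T_*>t_N$ and $\Lambda D^2\le R^2/8$. So \eqref{in:J} holds on $[0,t_N]$ whenever $\cJ\le R^2/8$.

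As long as $\cJ$ has not reached $R^2/8$, \eqref{in:J} and (a) give
\[
\cJ(t)\ge\ee^{\lambda t}\big(\cJ(0)-C_*K/N\big)\ge\ee^{\lambda t}\,C_*K/N .
\]
Since $\ee^{\lambda t_N}=N^2$, the level $R^2/8$ is reached before $t_N$. After that time, \eqref{in:J} and (b) give $\cJ\ge R^2/8-C_*N^{-1/2}\ge R^2/9$. Hence $A(t_N)\ge R/3$, and $|\zeta(t_N)|\ge R/4$ by \eqref{in:hat}.

\subsection{Step 3: Conclusion}
At time $t_N$, on $\Omega_N'$, some coordinate of $(q,p)$ has modulus at least $\varsigma$. Write
\[
(X,V)=(\bar X,\bar V)+(q,p)+(\Gamma-\bar\Gamma)-\av{(\bar X,\bar V)} .
\]
Let $\Theta:\R^{2d}\to\R^{2d}$ apply $\tanh$ to each coordinate. The function $\tanh$ is odd, increasing and Lipschitz, and $\cW_n(G,\gamma)\le C\eps$. So (d) yields
\[
|\av{\Theta(X,V)}|\ge\int\tanh(x_1+\varsigma)\,\dd\gamma-C\eps-CD-o(1)\ge c
\]
for small $\theta$ and large $N$. By exchangeability,
\[
\int\Theta(x_1,v_1)\cdot\Theta(x_2,v_2)\,\dd F^N_{2,t_N}\ge\E\,|\av{\Theta(X,V)}|^2-\frac CN\ge c^2c_*-\frac CN .
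\]
The integrand is Lipschitz, and its integral under $G^{\otimes2}$ is zero because $G$ is even. This proves the theorem.\qed

\appendix
\section{Estimate of the sampling error}\label{app}

We define $\cE_0$ and prove \eqref{in:samp}. Consider the finite family of functions $\psi(a;x,v)$, with a parameter $a\in\R^d$, consisting of
\begin{itemize}
\item the monomials in $(x,v)$ of degree at most $3$;
\item the products of $\partial_j\Psi(a+x)$ with the monomials of degree at most $2$;
\item the functions $\ee^{\chi(a,x)}v_j$.
\end{itemize}
By \eqref{in:echi}, each satisfies $|\psi|+|\nabla_a\psi|\le C(1+|x|+|v|)^{\beta+3}$, uniformly in $a$. Set
\[
s_\psi(a):=\av{\psi(a;\bar X,\bar V)}-\int\psi(a;\cdot)\,\dd G,\qquad
\cE_0:=\sum_\psi\ \sup_{a\in\R^d}\frac{|s_\psi(a)|}{[a]} .
\]
Fix $k>\max\{d,2\}$. Morrey's inequality on unit balls gives
\[
\sup_a\frac{|s_\psi(a)|^k}{[a]^k}\le C\int_{\R^d}\frac{|s_\psi(a)|^k+|\nabla s_\psi(a)|^k}{[a]^k}\,\dd a .
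\]
At each time, $s_\psi(a)$ and $\nabla s_\psi(a)$ are averages of $N$ independent centred variables, whose moments are bounded uniformly in $a$. By the Marcinkiewicz--Zygmund inequality, the right-hand side has expectation at most $CN^{-k/2}$. Hence $\E\,\cE_0(t)^2\le C/N$.

Now assume that $\|(\bar X,\bar V)\|_n\le C_1$. Odd monomials have mean zero under $G$. So $\av{(\bar X,\bar V)}$ is $O(\cE_0)$, and so are the third moments of $(\bar X,\bar V)$ and of $\bar\Gamma$. This bounds $\av{|\bar Y|^2\bar Z}$ and $\nu\av{\Xi(\bar\Gamma)}$.

Next, let $\bar\mu$ be the empirical measure of $(\bar X,\bar V)$. Since $\int\ee^{\chi(a,x)}v\,\dd G=0$ and $\av{\ee^{\chi(a,\bar X)}}\ge c$, we have $|u[\bar\mu](a)|\le C[a]\,\cE_0$. By Galilean invariance, $u[\bar g](\bar Y)=u[\bar\mu](\bar X)-\av{\bar V}$. Hence $\|u[\bar g](\bar Y)\|_n\le C\cE_0$, and then $|\cR(\bar g)|\le C\cE_0$.

Finally, $\cP(q,\bar\mu)$ is a polynomial, with bounded coefficients, in averages of functions of the first two types with $a=q$. For $|q|\le R+1$ it therefore differs from $\cP(q,G)$ by $O(\cE_0)$. Passing from $\bar\mu$ to $\bar g$ is a translation of size $O(\cE_0)$, which changes $\cP$ by $O(\cE_0)$. This completes the proof of \eqref{in:samp}.

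\end{document}
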